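# ON THE BEHRENS–FISHER PROBLEM: A PIGEONHOLE PROOF OF THE CONVERGENCE OF THE CUTTING LINES ALGORITHM

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Belloni and Didier that their Cutting Lines Algorithm finds an $\varepsilon$-solution of the Gaussian maximum likelihood Behrens–Fisher Problem within $O(\varepsilon^{-2})$ loops. The original proof measures the area removed by successive cuts. Ours observes that the algorithm stops as soon as two iterates fall in the same cell of a one-dimensional grid. This recovers the original bound, with its constant and for every $\varepsilon>0$, and improves the order to $O(\varepsilon^{-1})$.

*AMS subject classification.* 62H15, 90C26.

*Key words and phrases.* Behrens–Fisher Problem, maximum likelihood, cutting planes, global optimization, complexity.

## 1. Introduction

The likelihood approach to the Behrens–Fisher Problem leads to the following task.

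> From independent samples of sizes $N_1$ and $N_2$, drawn from two Gaussian populations with unknown and possibly different covariance matrices, compute the maximum likelihood estimate of a common mean.

The likelihood may have several local maxima; see Drton [5] and Buot, Hoşten and Richards [4]. Belloni and Didier [1] reduced the task to a nonconvex problem in the plane and solved it with their Cutting Lines Algorithm (CLA). Related outer approximation methods for minimizing products of convex functions appear in Thoai [10] and Kuno, Yajima and Konno [8]. Gallegos and Ritter [6] later proposed a different, parameter-free cutting plane algorithm for the Behrens–Fisher Problem.

The main result of [1], Theorem 4.1, states that the CLA reports an $\varepsilon$-solution in at most

$$
\left\lceil \frac{U_1U_2N_1N_2}{2\varepsilon^2}\right\rceil \tag{1}
$$

loops, where $U_1$ and $U_2$ are the data-dependent constants defined in Section 2. The proof there, the only one we know of, argues that each loop either produces a good point or cuts off a rectangle of definite area. It then compares these rectangles with the region between the feasible set and its first approximation.

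Our purpose is to replace this planar argument by a count on the line. It has two steps:

(i) among sufficiently many iterates, two have nearly the same first coordinate;

(ii) the point evaluated after the earlier of the two makes the stopping test succeed at the later one.

The algorithm is left unchanged, and no result of [1] is assumed. The count is of order $1/\varepsilon$, and it is at most twice that of the Discretization Algorithm of [1], whose worst-case guarantee had been the better one by a factor of order $1/\varepsilon$.

The ingredients are familiar. That nearby iterates force a small gap is the idea of Kelley's convergence proof [7]. It is used quantitatively in packing bounds for the Piyavskii–Shubert algorithm; see Bouttier, Cesari, Ducoffe and Gerchinovitz [3]. Comparing points coordinatewise is basic in monotonic optimization (Tuy [11]). Geometric grids are standard for approximating Pareto curves (Papadimitriou and Yannakakis [9]), and the Discretization Algorithm [1, Appendix C] evaluates every point of such a grid. Our contribution is to notice that a grid also controls the adaptive iterates of the CLA.

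Section 2 sets up the problem. Section 3 states the algorithm and proves the theorem. Section 4, which is independent of Section 3, gives a condensed proof of the inequalities between test statistics found in [1].

## 2. The lifted problem and its boundary

The formulation in this section is that of [1, 4]. Let $\bar X,\bar Y\in\mathbb R^d$ be the sample means. Let $S_1,S_2$ be the sample covariance matrices, with divisors $N_1,N_2$, and assume that they are positive definite. Put

$$
\mathcal M_X(\mu)=(\bar X-\mu)'S_1^{-1}(\bar X-\mu),\qquad
\mathcal M_Y(\mu)=(\bar Y-\mu)'S_2^{-1}(\bar Y-\mu),
$$

$$
f(x,y)=\frac{N_1}{2}\log x+\frac{N_2}{2}\log y .
$$

For a fixed common mean $\mu$, the likelihood is largest at $\Sigma_1=S_1+(\bar X-\mu)(\bar X-\mu)'$ and the analogous $\Sigma_2$. Since $\det\Sigma_1=(1+\mathcal M_X(\mu))\det S_1$, and likewise for $\Sigma_2$, the profile log-likelihood is a constant minus $f(1+\mathcal M_X(\mu),1+\mathcal M_Y(\mu))$. As $f$ increases in each variable, maximum likelihood estimation amounts to the *lifted problem*

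$$
f^*=\min_{\mu,x,y}\{f(x,y):\ x\ge 1+\mathcal M_X(\mu),\ \ y\ge 1+\mathcal M_Y(\mu)\}. \tag{2}
$$

An *$\varepsilon$-solution* is a feasible triple $(\mu,x,y)$ with $f(x,y)\le f^*+\varepsilon$.

Set $U_1=1+\mathcal M_X(\bar Y)$ and $U_2=1+\mathcal M_Y(\bar X)$. For $x\ge1$, define

$$
g(x)=\min_\mu\{1+\mathcal M_Y(\mu):\ 1+\mathcal M_X(\mu)\le x\}. \tag{3}
$$

Directly from the definition, $g$ is nonincreasing, $g\ge1$, $g(1)=U_2$ and $g(U_1)=1$. Taking convex combinations of minimizers in (3) shows that $g$ is convex. Hence at every $x>1$ it has a subgradient $s$, that is,

$$
g(t)\ge g(x)+s(t-x)\qquad\text{for all }t\ge1 .
$$

Any subgradient satisfies $s\le g(x+1)-g(x)\le0$. The algorithm asks for one at $x=1$ only if $U_1=1$. In that case $g\equiv1$, and $s=0$ will do.

## 3. Convergence of the Cutting Lines Algorithm

### 3.1. The algorithm

Fix $\varepsilon>0$ and put $q=1+\varepsilon/N_1$. Start from $a_0=1$ and $\hat g_0\equiv1$. For $k=1,2,\dots$, loop $k$ of the CLA is as follows.

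> **Step 1.** Set $x_k=\min\{U_1,\,qa_{k-1}\}$. Compute $y_k=g(x_k)$, a minimizer $\mu_k$ in (3), and a subgradient $s_k$ of $g$ at $x_k$.
>
> **Step 2.** Add the cut: $\hat g_k(x)=\max\{\hat g_{k-1}(x),\ y_k+s_k(x-x_k)\}$.
>
> **Step 3.** Choose a minimizer $(a_k,b_k)$ of $f$ over $\{(x,y):x\ge1,\ y\ge\hat g_k(x)\}$.
>
> **Step 4.** If $\min_{1\le i\le k}f(x_i,y_i)\le f(a_k,b_k)+\varepsilon$, stop and report a triple $(\mu_i,x_i,y_i)$ attaining this minimum.

This is the algorithm of [1, Section 4.1.2], with its initial point and its update (Step 5 there) both written into Step 1. Our $(x_k,y_k)$ and $(a_k,b_k)$ are called $(u_1^k,u_2^k)$ and $(\hat u_1^k,\hat u_2^k)$ there. A minimizer exists in Step 3 because $f$ has compact sublevel sets in $[1,\infty)^2$.

### 3.2. Counting the loops

**THEOREM 3.1.** *Let $m$ be the least positive integer with $q^m\ge U_1$, that is,*

$$
m=\max\left\{1,\ \left\lceil\frac{\log U_1}{\log(1+\varepsilon/N_1)}\right\rceil\right\}.
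$$

*The CLA reports an $\varepsilon$-solution of (2) in at most $m$ loops. The number of loops is also at most (1).*

PROOF. Every cut lies below $g$, so $1\le\hat g_k\le g$. Thus Step 3 is a relaxation of (2), so that $f(a_k,b_k)\le f^*$ and any reported triple is an $\varepsilon$-solution. Also $a_k\le U_1$, because $(U_1,1)$ is admissible in Step 3 and is better than every admissible point with $x>U_1$.

Suppose that the algorithm reaches loop $m$. The $m+1$ numbers $a_0,\dots,a_m$ lie in the union of the $m$ intervals $[1,q],[q,q^2],\dots,[q^{m-1},q^m]$. Two of them, $a_j$ and $a_k$ with $j<k$, therefore lie in the same interval. Then $a_k\le qa_j\le q^2a_k$, and the point $x_{j+1}=\min\{U_1,qa_j\}$ satisfies

$$
a_k\le x_{j+1}\le q^2a_k .
$$

The cut made at $x_{j+1}$ is present in loop $k$ and has nonpositive slope, so

$$
b_k\ge y_{j+1}+s_{j+1}(a_k-x_{j+1})\ge y_{j+1}.
$$

Consequently,

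$$
f(x_{j+1},y_{j+1})\le f(q^2a_k,b_k)=f(a_k,b_k)+N_1\log q\le f(a_k,b_k)+\varepsilon ,
$$

and the algorithm stops in loop $k\le m$.

It remains to compare with (1). Bernoulli's inequality $q^n\ge1+n\varepsilon/N_1$ gives $m\le\lceil N_1U_1/\varepsilon\rceil$, which is at most (1) if $\varepsilon\le N_2U_2/2$. For larger $\varepsilon$ the first loop already stops, since $f(a_1,b_1)\ge0$ and, by $\log t\le t/2$,

$$
f(x_1,y_1)\le f(q,U_2)\le\frac{\varepsilon}{2}+\frac{N_2U_2}{4}\le\varepsilon .\qquad\square
$$

Global convergence, as stated in [1, Corollaries 4.1 and 4.2], follows at once.

**COROLLARY 3.1.** *Run the CLA with tolerances $\varepsilon_n\downarrow0$. Every accumulation point of the reported triples is a global solution of (2), and some subsequence converges to such a solution.*

PROOF. The triples lie in the compact set of feasible points with $x\le U_1$ and $y\le U_2$. On this set $f$ is continuous, and the reported values tend to $f^*$. $\square$

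REMARK 3.1. For $U_1>1$, the loop count given in [1, Theorem C.1] for the Discretization Algorithm is $n=\lceil\log U_1/\log(1+2\varepsilon/N_1)\rceil$. Since $q^2\ge1+2\varepsilon/N_1$, we have $m\le2n$.

REMARK 3.2. Convexity serves only to supply the cuts. The proof needs nothing of the $k$th cut except that it lies below $g$ and is at least $y_k$ on $[1,x_k]$.

## 4. The Wald, Likelihood Ratio and Lagrange Multiplier statistics

For completeness we prove the other theoretical result announced in [1], Theorem 5.1 there. The argument is that of Belloni and Didier with the matrix inversion identities removed. For the corresponding inequalities in linear models, see Berndt and Savin [2].

Let $\hat\mu$ be an optimal mean in (2), with associated covariance estimates $\hat\Sigma_1,\hat\Sigma_2$. Put $V=S_1/N_1+S_2/N_2$. The three statistics are

$$
W=(\bar X-\bar Y)'V^{-1}(\bar X-\bar Y),
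$$

$$
LR=2f^*=\min_\mu\{N_1\log(1+\mathcal M_X(\mu))+N_2\log(1+\mathcal M_Y(\mu))\},
$$

$$
LM=N_1(\bar X-\hat\mu)'\hat\Sigma_1^{-1}(\bar X-\hat\mu)+N_2(\bar Y-\hat\mu)'\hat\Sigma_2^{-1}(\bar Y-\hat\mu).
$$

Here $LM$ is the score statistic based on the Fisher information, which is the form used in the proof in [1]. We make no claim about the outer-product form also displayed in that paper.

**THEOREM 4.1.** $W\ge LR\ge LM$.

PROOF. We use $t/(1+t)\le\log(1+t)\le t$ for $t\ge0$. Let $z=V^{-1}(\bar X-\bar Y)$ and $\mu_0=\bar X-S_1z/N_1=\bar Y+S_2z/N_2$. Then

$$
LR\le N_1\mathcal M_X(\mu_0)+N_2\mathcal M_Y(\mu_0)=z'Vz=W .
$$

Next let $v=\bar X-\hat\mu$ and $t=\mathcal M_X(\hat\mu)$. From $\hat\Sigma_1=S_1+vv'$ we get $\hat\Sigma_1S_1^{-1}v=(1+t)v$, and so

$$
v'\hat\Sigma_1^{-1}v=\frac{t}{1+t}\le\log(1+t).
$$

Multiplying by $N_1$ and adding the same inequality for the second sample gives $LM\le LR$. $\square$
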